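# Identification of a Generic Variable Order and an Unknown Medium in Subdiffusion from One Scalar Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study subdiffusion with a space-dependent order in a bounded domain of any dimension, driven by one separable boundary input. The data consist of a single function of time, the flux through the excited part of the boundary. We prove that, for a generic order, this signal determines the order together with the unknown domain and the unknown anisotropic coefficients, up to unavoidable gauge transformations and finite coverings. The competing order need not be generic or regular. The generic class is residual in the little Hölder spaces of exponent below one, and it contains almost every small multiscale random perturbation of a piecewise constant order. For such random orders in a known medium we also prove logarithmic stability. The proofs extract the whole Green operator from three terms of the low-frequency expansion of the flux.

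## 1. Introduction

This paper concerns the recovery of a variable order, and of the medium that carries it, from one time series. Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded domain, let $\alpha:\Omega\to(0,1)$ be measurable, and let $U$ solve

$$
\begin{cases}
\rho\,\partial_t^{\alpha(x)}U-\nabla\cdot(\sigma\nabla U)+qU=0&\text{in }(0,\infty)\times\Omega,\\
U=g(t)f(x)&\text{on }(0,\infty)\times\partial\Omega,\\
U(0,\cdot)=0&\text{in }\Omega.
\end{cases}\tag{1.1}
$$

Here $\rho$ is a density, $\sigma$ a diffusion tensor and $q$ a potential, and the Caputo derivative is

$$
\partial_t^{\alpha(x)}U(t,x)=\frac1{\Gamma(1-\alpha(x))}\int_0^t(t-r)^{-\alpha(x)}\partial_rU(r,x)\,dr .
$$

With $\nu$ the outer unit normal, the measurement is the scalar function

$$
\Phi(t)=\int_{\partial\Omega}f\,\nu\cdot\sigma\nabla U(t,\cdot)\,dS.\tag{1.2}
$$

Equations of this type describe particles whose trapping statistics vary from place to place [4, 5]. For $f=1$, the function $\Phi$ is the total inflow into a specimen immersed in a bath. If $f$ is concentrated on a small patch, $\Phi$ is the reading of one sensor at the point of excitation. For $\Omega=(0,L)$, $f(0)=1$ and $f(L)=0$, it is the endpoint flux studied by Hong, Jin and Kian [7]. They recovered monotone piecewise constant orders in a known medium, but only the range of the order in an unknown one. They left open stability, the joint recovery of the order and other parameters, and the multidimensional problem.

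We address all three questions for generic orders. Theorem 2.2 shows that $\Phi$ determines $\alpha$, $\Omega$, $\sigma$, $\rho$, $q$ and $f$ up to the natural invariances, provided that sums of a few values of $\alpha$ have no accidental coincidences. For $\rho=1$ and $\sigma=\mathrm{Id}$, the body and its order are determined up to a rigid motion. Theorem 2.3 shows that the condition on $\alpha$ is typical, and Theorem 2.4 gives a stability estimate. The condition excludes step functions and smooth functions. For those, the conclusion of Theorem 2.2 can fail (Remark 2.1).

The mechanism is as follows. After a Laplace transform in time, a path that interacts with the medium at $x_1,\dots,x_k$ contributes the power $p^{\alpha(x_1)+\dots+\alpha(x_k)}$. For a generic order the exponent identifies the points, and its coefficient is a product of Green functions between them. In the competing medium, one value of the order might label many points. A positivity property of the cubic term shows that such points are indistinguishable for the diffusion, which forces a covering.

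Earlier work on variable orders begins with Kian, Soccorsi and Yamamoto [15], who proved well-posedness and recovered the order from partial Dirichlet-to-Neumann maps. Ikehata and Kian [10] applied the enclosure method. The sequel [8] to [7] treats $d=2,3$ with the flux at one point, for totally ordered families of candidates. The paper [9] removes monotonicity for spherical and polygonal inclusions, using the flux on the whole boundary. In [8, 9] the domain and the elliptic operator are known. For a constant order, an unknown manifold can be recovered from infinitely many measurements [14], or from a specially constructed input and observations on an open set [6, 13, 16]. We know of no earlier result for (1.1) in which a separable input and a scalar output determine a multidimensional medium.

Several ingredients have precedents. The first term of our expansion is the main tool of [7]. Irrationality of a constant order has been used to separate terms in inverse source problems, for example in [3]. The category argument in Section 5.2 follows Kaufman's construction of Kronecker sets [11]. Section 5.1 is a variant of the principle that diffusion determines the geometry [1, 2]. We prove it directly, because our operators are weighted and our intertwining map need not have dense range.

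Section 2 states the results, and Section 3 treats the direct problem. Section 4 recovers the Green operator. Section 5 proves uniqueness and genericity, and Section 6 proves stability. A hat denotes the Laplace transform in time, and $F_\#\mu$ is the image of a measure $\mu$ under $F$. Primes label objects belonging to a second medium.

## 2. Main results and discussions

**Assumption 2.1.** The set $\Omega\subset\mathbb R^d$ is bounded, open and connected, with smooth boundary. The coefficients $\sigma,\rho,q$ are smooth on $\overline\Omega$, with $\sigma$ symmetric and positive definite, $\rho>0$ and $q\ge0$. The profile $f\in C^\infty(\partial\Omega)$ is nonnegative and not identically zero.

We call such a tuple $(\Omega,\sigma,\rho,q,f)$ a *medium*.

**Assumption 2.2.**

(i) The order $\alpha$ is Borel, and its essential infimum $\underline\alpha$ and supremum $\overline\alpha$ satisfy $0<\underline\alpha\le\overline\alpha<\min(1,2\underline\alpha)$.

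(ii) The input $g(t)=\sum_{k=2}^Ng_kt^k$ is a nonzero real polynomial.

These are the range condition and the inputs of [7]. Orders satisfying (i) are called *admissible*. For $x\in\Omega^k$, write $S_k(x)=\alpha(x_1)+\dots+\alpha(x_k)$.

**Definition 2.1.** A Borel function $\alpha$ is *sum-separating* if there is a Borel set $E\subset\Omega$ of full measure with the following property. If $x\in E^k$, $y\in E^l$, $1\le k\le3$, $1\le l\le5$ and $S_k(x)=S_l(y)$, then $k=l$ and $y$ is a permutation of $x$.

Let $A=-\nabla\cdot\sigma\nabla+q$, and let $u$ solve $Au=0$ in $\Omega$ with $u=f$ on $\partial\Omega$. Then $u\in C^\infty(\overline\Omega)$, and $u>0$ in $\Omega$. To the medium we attach a Riemannian metric, a measure and a weighted Laplacian:

$$
\mathfrak g=\rho\,\sigma^{-1},\qquad d\mu=u^2\rho\,dx,\qquad
\mathcal L\phi=\frac{A(u\phi)}{u\rho}=-\frac{\nabla\cdot(u^2\sigma\nabla\phi)}{u^2\rho}.
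$$

Let $A_D$ be the Dirichlet realization of $A$, and define the Green operator

$$
T\phi=u^{-1}A_D^{-1}(\rho u\phi).
$$

It is compact, self-adjoint and positive on $L^2(\mu)$. It inverts the Friedrichs extension of $\mathcal L$ on $C_c^\infty(\Omega)$, so it depends only on $(\Omega,\mathfrak g,\mu)$.

The first theorem is the main tool. Note that only one of the two orders is assumed sum-separating.

**Theorem 2.1 (Recovery of the Green operator).** Consider two media in $\mathbb R^d$ with admissible orders $\alpha,\alpha'$ and the same input $g$, and let $\alpha$ be sum-separating. Suppose that $\Phi(t_j)=\Phi'(t_j)$ for a sequence of distinct times with a positive limit. Then there is a Borel map $F:\Omega'\to\Omega$ such that

$$
\alpha'=\alpha\circ F\ \text{ a.e.},\qquad F_\#\mu'=\mu,\qquad T'(\phi\circ F)=(T\phi)\circ F\quad\text{for all }\phi\in L^2(\mu).
$$

**Theorem 2.2 (Unique identifiability).** Under the hypotheses of Theorem 2.1, the map $F$ can be chosen to be a smooth finite covering, and

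$$
\alpha'=\alpha\circ F\ \text{ a.e.},\qquad \mathfrak g'=F^*\mathfrak g,\qquad F_\#\mu'=\mu.\tag{2.1}
$$

If $\Omega$ is simply connected, or if $\alpha'$ is injective off a null set, then $F$ is a diffeomorphism.

For example, if $q=q'=0$ and $f=f'=1$, then $u=u'=1$. For a diffeomorphism $F$, the relations (2.1) then say that $\sigma'$, $\rho'$ and $\alpha'$ arise from $\sigma$, $\rho$ and $\alpha$ by the usual change of variables.

**Corollary 2.1.** Suppose in addition that $\sigma=\sigma'=\mathrm{Id}$ and $\rho=\rho'=1$. Then there is a rigid motion $F$ of $\mathbb R^d$, possibly reversing orientation, such that

$$
F(\Omega')=\Omega,\qquad \alpha'=\alpha\circ F\ \text{ a.e.},\qquad q'=q\circ F,\qquad f'=f\circ F.
$$

**Remark 2.1.** Theorem 2.2 is sharp in three respects.

(a) Apart from one additive multiple of $g$, the flux depends only on $(\Omega,\mathfrak g,\mu,\alpha)$; see Lemma 3.2.

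(b) Coverings do occur. On a planar annulus with $q=0$ and $f=1$, pull back the equation by the map that doubles the polar angle, and divide $\sigma$ and $\rho$ by two. The flux does not change.

(c) Some hypothesis on $\alpha$ is needed. Take a ball in dimension $d\ge2$ with $\rho=1$, $q=0$, $f=1$ and any radial order, smooth or piecewise constant. The solution for $\sigma=\mathrm{Id}$ is radial, so it also solves (1.1) for every $\sigma$ with $\sigma(x)x=x$. These tensors give the same flux, although the volumes of their metrics vary.

Next we show that sum-separating orders are typical. For $0\le\gamma<1$, let $c^\gamma(\overline\Omega)$ be the closure of the Lipschitz functions in $C^{0,\gamma}(\overline\Omega)$. In particular $c^0(\overline\Omega)=C(\overline\Omega)$. The admissible orders form an open subset of this space.

We also use a random model. Let $Q_n(x)$ be the half-open dyadic cube of side $2^{-n}$ containing $x$. Let the variables $\xi_Q$, indexed by the dyadic cubes, be independent and uniform on $[-1,1]$. For $b>0$ and a Borel function $\alpha_{\rm b}$ with finitely many values, set

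$$
\alpha(x)=\alpha_{\rm b}(x)+b\sum_{n\ge0}2^{-sn}\xi_{Q_n(x)},\qquad s>8d.\tag{2.2}
$$

This order is admissible if $\alpha_{\rm b}$ is admissible and $b$ is small.

**Theorem 2.3 (Genericity).**

(i) For each $\gamma\in[0,1)$, the sum-separating functions contain a dense $G_\delta$ subset of $c^\gamma(\overline\Omega)$.

(ii) The function (2.2) is almost surely sum-separating.

The exceptional sets do not depend on the coefficients, on the input or on the competing medium.

The last result shows that the recovery does not rely on exact data. Here the medium is known, and we exclude symmetries by the following condition.

**Assumption 2.3.** The profile $f$ is strictly positive, and $\int_{\partial\Omega}f\,\nu\cdot\sigma\nabla\varphi\,dS\ne0$ for every Dirichlet eigenfunction $\varphi$ of $\rho^{-1}A$.

This condition forces the eigenvalues to be simple, which is a generic property [17]. Conversely, if they are simple, the condition holds for a residual set of positive profiles, because no eigenfunction has vanishing Cauchy data.

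**Theorem 2.4 (Stability).** Fix an input $g$, a medium satisfying Assumption 2.3, a time $t_*>0$ and an open set $\Omega_0\Subset\Omega$. Let $I=[a_0,a_1]$ with $0<a_0<a_1<\min(1,2a_0)$. Let $\alpha$ be given by (2.2), with $\alpha_{\rm b}$ constant and $\alpha_{\rm b}\pm2b\in I$. There is $\kappa=\kappa(s,d)>0$, and almost surely a finite constant $C$, such that

$$
\|\alpha^1-\alpha^2\|_{L^1(\Omega_0)}\le C\Big(|\log\varepsilon|^{-1}+\|\alpha^1-\alpha\|_{L^1(\Omega)}\Big)^{\kappa}
$$

for all Borel orders $\alpha^1,\alpha^2:\Omega\to I$ whose fluxes satisfy $\|\Phi^1-\Phi^2\|_{L^\infty(0,t_*)}\le\varepsilon\le\frac12$.

For $\alpha^1=\alpha$, this is a single-logarithmic estimate against all measurable competitors with values in $I$. One may also take for $\alpha^1$ a partial sum of (2.2), which is piecewise constant on a grid of mesh $h$. Every such competitor with the same flux then lies within $Ch^{s\kappa}$ of $\alpha^1$ in $L^1(\Omega_0)$.

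## 3. Preliminaries: Existence, uniqueness and representation

### 3.1. Existence and uniqueness of solutions

Let $\mathcal E(v,w)=\int_\Omega(\sigma\nabla v\cdot\nabla\bar w+qv\bar w)\,dx$. For $p\in\mathbb C\setminus(-\infty,0]$, consider

$$
Au_p+\rho p^\alpha u_p=0\ \text{ in }\Omega,\qquad u_p=f\ \text{ on }\partial\Omega.\tag{3.1}
$$

The next lemma uses the contour construction of [15, 7].

**Lemma 3.1.** Under Assumptions 2.1 and 2.2, problem (1.1) has exactly one solution $U\in C^1([0,\infty);H^2(\Omega))$ with $U$ and $\partial_tU$ of polynomial growth. The flux extends holomorphically to $|\arg t|<\pi/8$, where $|\Phi(t)|\le C(1+|t|)^N$ with $C$ independent of $\alpha$. For $p>0$,

$$
\widehat\Phi(p)=\widehat g(p)M(p),\qquad M(p)=\mathcal E(u,u)+\int_\Omega\rho p^\alpha u_pu\,dx.\tag{3.2}
$$

*Proof.* The arguments of $1$ and $p^{\alpha(x)}$ are within $\frac12|\arg p|<\pi/2$ of $\frac12\arg p$. The form of $A+\rho p^\alpha$ is therefore coercive on $H_0^1(\Omega)$ after a rotation. Hence (3.1) has a unique solution, which is holomorphic in $p$.

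For $|\arg p|\le3\pi/4$, testing with $u_p-u$ gives

$$
\int_\Omega\rho|p|^\alpha|u_p|^2dx\le C\int_\Omega\rho|p|^\alpha u^2dx.
$$

Elliptic regularity then yields $\|u_p\|_{H^2}\le C(1+|p|)^{\overline\alpha}$, with $C$ independent of $\alpha$. Define

$$
U(t)=\frac1{2\pi i}\int e^{pt}\,\widehat g(p)\,u_p\,dp,
$$

where the contour consists of the rays $\arg p=\pm3\pi/4$, $|p|\ge r$, joined by an arc of radius $r$ through the positive axis.

We have $\widehat g(p)=O(|p|^{-3})$ at infinity and $\overline\alpha<1$. So the integral and its time derivative converge absolutely for $t\ge0$, and closing the contour to the right gives $U(0)=0$. The integral is holomorphic for $|\arg t|<\pi/8$. The choice $r=(1+|t|)^{-1}$ gives the growth bounds.

Finally $\widehat U=\widehat g\,u_p$. The equation and the uniqueness follow from (3.1) and the injectivity of the Laplace transform. Formula (3.2) is Green's formula, combined with $\mathcal E(u_p-u,u)=0$. ∎

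### 3.2. Representation of the flux

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. By the maximum principle, $T$ has a nonnegative symmetric kernel $\mathcal T$ with respect to $\mu$. Define measures on $\Omega^k$ by

$$
d\beta_k=\mathcal T(x_1,x_2)\cdots\mathcal T(x_{k-1},x_k)\,d\mu(x_1)\cdots d\mu(x_k),\qquad\beta_1=\mu.
$$

They are absolutely continuous, and their masses are $\langle T^{k-1}1,1\rangle\le\|T\|^{k-1}\mu(\Omega)$. For bounded real Borel functions $W$, put

$$
B_k(W)=\int_{\Omega^k}W(x_1)\cdots W(x_k)\,d\beta_k .
$$

In particular,

$$
B_1(W)=\int_\Omega W\,d\mu,\qquad B_2(W)=\langle W,TW\rangle,\qquad B_3(W)=\int_\Omega W\,(TW)^2\,d\mu.\tag{3.3}
$$

The measure $\mathfrak m_k=(S_k)_\#\beta_k$ is carried by $[k\underline\alpha,k\overline\alpha]$. Hence the sum

$$
\mathfrak m=\sum_{k\ge1}(-1)^{k-1}\mathfrak m_k
$$

is locally finite.

**Lemma 3.2.** There is $z_0$, depending only on the medium and a lower bound for $\underline\alpha$, such that $\int e^{-z_0a}\,d|\mathfrak m|(a)\le\mu(\Omega)$ and

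$$
M(e^{-z})=\mathcal E(u,u)+\int_0^\infty e^{-za}\,d\mathfrak m(a),\qquad z\ge z_0.
$$

*Proof.* Choose $z_0$ with $e^{-z_0\underline\alpha}\max(1,\|T\|)\le\frac12$. The bound on $|\mathfrak m|$ follows from the bounds on the masses of the $\beta_k$.

By (3.1), the function $w_p=u_p/u$ satisfies $w_p=1-T(p^\alpha w_p)$. Inserting its Neumann series into (3.2) gives

$$
M(p)=\mathcal E(u,u)+\sum_{k\ge1}(-1)^{k-1}B_k(p^\alpha),\qquad 0<p\le e^{-z_0}.
$$

It remains to note that $B_k(p^\alpha)=\int p^a\,d\mathfrak m_k(a)$. ∎

## 4. Proof of Theorem 2.1

The proof has three steps:

1. The first term of the expansion defines $F$.
2. Sum separation identifies $B_2(W)$ and $B_3(W)$ for arbitrary $W$, although the experiment only involves $W=p^\alpha$.
3. These two functionals imply the intertwining relation.

### 4.1. Construction of the map $F$

By Lemma 3.1 we have $\Phi=\Phi'$ on $(0,\infty)$. Since $\widehat g$ has finitely many zeros, $M=M'$. Letting $z\to\infty$ in Lemma 3.2 identifies the constant terms. The uniqueness theorem for Laplace transforms of measures then gives $\mathfrak m=\mathfrak m'$.

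Because $\overline\alpha<2\underline\alpha$, the restriction of $\mathfrak m$ to $[0,2\underline\alpha)$ is exactly $\mathfrak m_1=\alpha_\#\mu$. In particular $\underline\alpha=\min\operatorname{supp}\mathfrak m$. The same statements hold for $\alpha'$. Hence $\underline\alpha=\underline\alpha'$ and

$$
\alpha_\#\mu=\alpha'_\#\mu'.\tag{4.1}
$$

Remove a null set from $E$ so that $\underline\alpha\le\alpha\le\overline\alpha$ on $E$. Since $3\overline\alpha<6\underline\alpha$, the property in Definition 2.1 then holds for all $l\ge1$.

We use the Lusin–Souslin theorem [12, Section 15.A]: an injective Borel map on a Borel subset of a Euclidean space has a Borel image and a Borel inverse. It applies to $\alpha|_E$. By (4.1), the set $E'=\{\alpha'\in\alpha(E)\}$ has full measure in $\Omega'$. Define

$$
F=(\alpha|_E)^{-1}\circ\alpha'\quad\text{on }E',
$$

and let $F$ be constant elsewhere. Then $\alpha'=\alpha\circ F$ almost everywhere.

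### 4.2. Separation of the first three terms

**Lemma 4.1.** For every bounded real Borel function $W$ on $\Omega$,

$$
B_k'(W\circ F)=B_k(W),\qquad k=1,2,3.
$$

*Proof.* The map $S_k$ is injective on the Borel set

$$
D_k=\{x\in E^k:\alpha(x_1)\le\dots\le\alpha(x_k)\}.
$$

We may therefore define a bounded Borel function $h$ on $\mathbb R$ by $h(S_k(x))=W(x_1)\cdots W(x_k)$ for $x\in D_k$, and $h=0$ off $S_k(D_k)$. Its support is bounded. For $y\in E^l$, sum separation gives

$$
h(S_l(y))=\begin{cases}W(y_1)\cdots W(y_k),&l=k,\\0,&l\ne k.\end{cases}\tag{4.2}
$$

Since $\beta_l$ is carried by $E^l$, we get $\int h\,d\mathfrak m=(-1)^{k-1}B_k(W)$.

Likewise $\beta_l'$ is carried by $(E')^l$, and on this set $S_l'(y)=S_l(F(y_1),\dots,F(y_l))$. Thus $\int h\,d\mathfrak m'=(-1)^{k-1}B_k'(W\circ F)$. The claim follows from $\mathfrak m=\mathfrak m'$. ∎

### 4.3. The intertwining relation

The case $k=1$ of Lemma 4.1 says that $F_\#\mu'=\mu$. Hence $J\phi=\phi\circ F$ is an isometry of $L^2(\mu)$ into $L^2(\mu')$. The case $k=2$ and polarization give $J^*T'J=T$. For bounded real $W$, the defect

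$$
e_W=T'JW-JTW
$$

is therefore orthogonal to the range of $J$. By (3.3),

$$
B_3'(JW)=\int_{\Omega'}JW\,(JTW+e_W)^2\,d\mu'
=B_3(W)+2\int_{\Omega'}J(W\,TW)\,e_W\,d\mu'+\int_{\Omega'}JW\,e_W^2\,d\mu'.
$$

The middle term vanishes by orthogonality. The case $k=3$ of Lemma 4.1 now yields

$$
\int_{\Omega'}(W\circ F)\,e_W^2\,d\mu'=0.
$$

Thus $e_W=0$ whenever $W\ge1$. Every bounded real function is a difference of two such functions, and $e_W$ is linear in $W$. By density, $T'J=JT$ on $L^2(\mu)$. This proves Theorem 2.1. ∎

## 5. Uniqueness of the order and the medium

### 5.1. Proofs of Theorem 2.2 and Corollary 2.1

**Step 1. The map $F$ is a local isometry on an open set of full measure.** For $\phi\in C_c^\infty(\Omega)$ and $j\ge1$ we have $\phi=T^j\mathcal L^j\phi$. Hence $J\phi=(T')^jJ\mathcal L^j\phi$. Elliptic regularity gives

$$
u'J\phi\in C^\infty(\overline{\Omega'}),\qquad u'J\phi=0\ \text{ on }\partial\Omega',\qquad\mathcal L'J\phi=J\mathcal L\phi.\tag{5.1}
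$$

We identify $J\phi$ with its smooth representative in $\Omega'$.

Let $O$ be the union of the open sets $\{J\phi\ne0\}$ over all $\phi\in C_c^\infty(\Omega)$. It has full measure. On $\{J\phi\ne0\}$, the $i$th component of $F$ equals $J(x_i\phi)/J\phi$ almost everywhere, and $F$ takes values in $\operatorname{supp}\phi$. So $F$ has a smooth representative $O\to\Omega$.

Apply the last identity in (5.1) to $\phi$, $\chi$ and $\phi\chi$, and use

$$
\mathcal L(\phi\chi)-\phi\mathcal L\chi-\chi\mathcal L\phi=-2\rho^{-1}\sigma\nabla\phi\cdot\nabla\chi .
$$

Choosing $\phi$ and $\chi$ locally equal to coordinate functions, we obtain

$$
DF\,\frac{\sigma'}{\rho'}\,DF^{\mathsf T}=\frac{\sigma}{\rho}\circ F\quad\text{in }O.
$$

The dimensions agree, so $DF$ is invertible and $F^*\mathfrak g=\mathfrak g'$ in $O$. In particular, $DF$ and its inverse are bounded on $O$.

**Step 2. The set $O$ is all of $\Omega'$.** Let $w=T1$ and $w'=T'1$, so that $Jw=w'$. The function $uw$ is smooth on $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$. The analogous statement holds for $u'w'$.

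Approximating the square root by polynomials gives $(T')^{1/2}J=JT^{1/2}$. The range of $T^{1/2}$ is $u^{-1}H_0^1(\Omega)$, which contains $x_iw$. Hence

$$
u'w'F_i=u'J(x_iw)\in H_0^1(\Omega'),
$$

and so $F\in H^1_{\rm loc}(\Omega')$. By Step 1 its gradient is essentially bounded. Therefore $F$ extends from $O$ to a locally Lipschitz map $\Omega'\to\overline\Omega$.

If $F(x')\in\Omega$, then $x'\in O$, since $J\phi=\phi\circ F$ everywhere by continuity. Suppose instead that $y=F(x')\in\partial\Omega$. For small $r$, the Lipschitz bound and $F_\#\mu'=\mu$ give

$$
cr^d\le\mu'(B(x',r))\le\mu(\Omega\cap B(y,Cr))\le Cr^d\sup_{\Omega\cap B(y,Cr)}u^2.
$$

Thus $u(y)>0$, and consequently $w$ tends to zero at $y$. Since $w'=w\circ F$ on the dense set $O$, we get $w'(x')=0$. This contradicts $w'>0$ in $\Omega'$. Hence $O=\Omega'$.

**Step 3. The map $F$ is proper.** Write $d\mu=e^\vartheta d\mathrm{vol}_{\mathfrak g}$. Then

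$$
\mathcal L\phi=-\Delta_{\mathfrak g}\phi-\mathfrak g(\nabla_{\mathfrak g}\vartheta,\nabla_{\mathfrak g}\phi).
$$

A local isometry intertwines the Laplace–Beltrami operators. So (5.1) shows that $\vartheta'-\vartheta\circ F$ has zero gradient, and it is constant because $\Omega'$ is connected. Equivalently, for some $c>0$,

$$
(u')^2\rho'=c\,|\det DF|\,(u^2\rho)\circ F.
$$

For compact $K\subset\Omega$, it follows that $u'\ge c_K>0$ on $F^{-1}(K)$. Choose $\phi\in C_c^\infty(\Omega)$ equal to one on $K$. Then $u'J\phi\ge c_K$ on $F^{-1}(K)$. By (5.1), this set stays away from $\partial\Omega'$, so it is compact.

A proper local diffeomorphism into a connected manifold is a finite covering. This proves (2.1). If $\Omega$ is simply connected, the covering has one sheet. If it has several sheets, almost every point of $\Omega$ has two preimages outside any prescribed null set, and $\alpha'$ takes the same value at both. Then $\alpha'$ is not injective off a null set. This proves Theorem 2.2. ∎

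In Corollary 2.1 both metrics are Euclidean. A Euclidean local isometry on a connected open set is the restriction of a rigid motion. The identity $F_\#\mu'=\mu$ then gives $u'=u\circ F$. The remaining claims follow from $q=\Delta u/u$ and $f=u|_{\partial\Omega}$. ∎

### 5.2. Proof of Theorem 2.3

**Proof of (i).** Let $\mathcal U_n$ consist of those $\alpha\in c^\gamma(\overline\Omega)$ for which there are disjoint compact sets $K_1,\dots,K_m\subset\Omega$ with two properties:

- each $K_i$ has diameter less than $1/n$, and $|\Omega\setminus\bigcup_iK_i|<2^{-n}$;
- the sets $\alpha(K_{i_1})+\dots+\alpha(K_{i_k})$, indexed by $1\le k\le5$ and $i_1\le\dots\le i_k$, are pairwise disjoint.

The second property concerns finitely many compact sets, so $\mathcal U_n$ is open.

To prove density, let $\alpha$ be Lipschitz on $\mathbb R^d$. For $h>0$ and $0<\eta<1$, let $\omega$ be the continuous function that equals $jh$ on $[jh,(j+1-\eta)h]$ for each $j\in\mathbb Z$ and is affine in between. Set

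$$
\alpha_h(x)=\alpha(\omega(x_1),\dots,\omega(x_d)).
$$

The difference $\alpha_h-\alpha$ has supremum at most $Ch$ and Lipschitz constant at most $C/\eta$. Its $C^{0,\gamma}$ norm is therefore at most $Ch^{1-\gamma}\eta^{-\gamma}$ for $h\le1$.

The function $\alpha_h$ is constant on each cube $\prod_i[j_ih,(j_i+1-\eta)h]$. Take for $K_1,\dots,K_m$ the cubes of this form contained in $\Omega$. The first property holds if we fix $\eta$ small and then take $h$ small. By adding an arbitrarily small combination of smooth cutoff functions, we can make the $m$ constant values linearly independent over $\mathbb Q$. This gives the second property. Hence $\mathcal U_n$ is dense, and $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set.

Let $\alpha\in\bigcap_n\mathcal U_n$, and let $E_n$ be the union of the compact sets at stage $n$. By the Borel–Cantelli lemma, $E=\liminf_nE_n$ has full measure. Suppose that $S_k(x)=S_l(y)$, with all points in $E$ and $k,l\le5$. For all large $n$, the two tuples occupy the same sets $K_i$ with the same multiplicities. So $k=l$, and some permutation matches the points to within $1/n$. Letting $n\to\infty$ shows that $y$ is a permutation of $x$. ∎

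Part (ii) follows, with $E=\Omega$, from the next lemma. For $x\in\Omega^k$ and $y\in\Omega^l$, put $\delta(x,y)=1$ if $k\ne l$. If $k=l$, put

$$
\delta(x,y)=\min_\varsigma\max_i|x_i-y_{\varsigma(i)}|,
$$

where $\varsigma$ runs over all permutations.

**Lemma 5.1.** There is $\theta=\theta(s,d)\in(0,1)$ such that, for the function (2.2), almost surely there is $c>0$ with

$$
|S_k(x)-S_l(y)|\ge c\,\delta(x,y)^{1/\theta}\qquad\text{for all }x\in\Omega^k,\ y\in\Omega^l,\ k\le3,\ l\le5.
$$

*Proof.* Fix an integer $\lambda$ with $s(\lambda-1)>8d\lambda$. Say that $x$ and $y$ *differ at level $n$* if the multisets $\{Q_n(x_i)\}$ and $\{Q_n(y_j)\}$ are different.

Let $D=S_k(x)-S_l(y)$, and let $D_n$ be the same expression with (2.2) truncated after the term of index $\lambda n$. Then $|D-D_n|\le C_12^{-s\lambda n}$. The random variable $D_n$ depends on $(x,y)$ only through the cubes of side $2^{-\lambda n}$ containing the points and through the values of $\alpha_{\rm b}$ there. Since $k+l\le8$, there are at most $C2^{8d\lambda n}$ possibilities.

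If $x$ and $y$ differ at level $n$, some cube $Q$ of side $2^{-n}$ has different multiplicities in the two multisets. Then $D_n=bj2^{-sn}\xi_Q+Y$, where $j$ is a nonzero integer and $Y$ is independent of $\xi_Q$. Consequently

$$
\mathbb P\big(|D_n|\le(C_1+1)2^{-s\lambda n}\big)\le C2^{-s(\lambda-1)n}.
$$

By the choice of $\lambda$, the union bound over all possibilities is summable in $n$. So almost surely there is $n_0$ such that $|D|\ge2^{-s\lambda n}$ whenever $n\ge n_0$ and the tuples differ at level $n$.

The tuples differ at level $n$ if $k\ne l$, and also if $\sqrt d\,2^{-n}<\delta(x,y)$. Taking the least such $n\ge n_0$ proves the lemma with $\theta=1/(s\lambda)$. ∎

## 6. Stability of the recovery

Throughout this section the hypotheses of Theorem 2.4 hold, and all orders take values in $I$. For two orders with associated measures $\mathfrak m^1$ and $\mathfrak m^2$, define

$$
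\mathsf d(\alpha^1,\alpha^2)=\sup_h\Big|\int h\,d(\mathfrak m^1-\mathfrak m^2)\Big|,
$$

where $h$ runs over the $1$-Lipschitz functions on $\mathbb R$ that vanish outside $(0,4a_0)$. Only the terms with $k\le3$ contribute. The marginals of $\beta_k$ are $(T^{i-1}1)(T^{k-i}1)\,d\mu$, and they have bounded densities because $f>0$. Hence

$$
\mathsf d(\alpha^1,\alpha^2)\le C\|\alpha^1-\alpha^2\|_{L^1(\Omega)}.\tag{6.1}
$$

### 6.1. From the flux to the measure

**Lemma 6.1.** If $\|\Phi^1-\Phi^2\|_{L^\infty(0,t_*)}\le\varepsilon\le\frac12$, then $\mathsf d(\alpha^1,\alpha^2)\le C|\log\varepsilon|^{-1/15}$.

*Proof.* We use the following form of the two-constants theorem. If $H$ is holomorphic for $\operatorname{Re}\zeta>0$, with $|H|\le1$ there and $|H|\le\varepsilon$ on $[1,2]$, then

$$
|H(\zeta)|\le\varepsilon^{\,c\operatorname{Re}\zeta/(1+|\zeta|^2)}.\tag{6.2}
$$

To see this, compare $-\log|H|$ with the Green potential of Lebesgue measure on $[1,2]$ in the half-plane. This potential is bounded above, and it is at least $c\operatorname{Re}\zeta/(1+|\zeta|^2)$.

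Put $\Lambda=|\log\varepsilon|$. By Lemma 3.1, we may apply (6.2) to a fixed multiple of $(\Phi^1-\Phi^2)(t)/(1+t)^N$ in the variable $\zeta=2(t/t_*)^4$. This gives

$$
|\Phi^1(t)-\Phi^2(t)|\le C(1+t)^Ne^{-c\Lambda/t^4},\qquad t\ge t_*.
$$

Split the Laplace integral at $t=\Lambda^{1/5}$. We find $|\widehat\Phi^1(p)-\widehat\Phi^2(p)|\le Ce^{-c\Lambda^{1/5}}$ for $p$ in any fixed compact subset of $(0,\infty)$.

Enlarge $z_0$ in Lemma 3.2 so that $\widehat g(e^{-z})\ne0$ for $z\ge z_0$. The function

$$
D(z)=\int e^{-za}\,d(\mathfrak m^1-\mathfrak m^2)(a)
$$

is uniformly bounded for $\operatorname{Re}z\ge z_0$, and $|D|\le Ce^{-c\Lambda^{1/5}}$ on $[z_0+1,z_0+2]$. Let $R=\Lambda^{1/15}$. A second application of (6.2) gives

$$
|D(z_0+1+i\tau)|\le Ce^{-cR},\qquad|\tau|\le R.
$$

The function on the left is the Fourier transform of the measure $e^{-(z_0+1)a}(\mathfrak m^1-\mathfrak m^2)$, whose total variation is uniformly bounded.

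Given a test function $h$, convolve $e^{(z_0+1)a}h(a)$ with $R\chi(R\,\cdot)$. Here $\chi$ is a Schwartz function of integral one whose Fourier transform is supported in $[-1,1]$. The uniform error is at most $C/R$, and the integral of the convolution against this measure is at most $CRe^{-cR}$. Thus $\mathsf d(\alpha^1,\alpha^2)\le C/R$. ∎

### 6.2. From the measure to the order

Fix a realization of $\alpha$ for which Lemma 5.1 holds.

**Lemma 6.2.** Every Borel order $\alpha':\Omega\to I$ satisfies

$$
\|\alpha'-\alpha\|_{L^1(\Omega_0)}\le C\,\mathsf d(\alpha,\alpha')^{\theta/6}.
$$

*Proof.* It suffices to prove the bound $C\eta^{\theta/6}$ for every $\eta\in(0,1]$ with $\eta\ge\mathsf d(\alpha,\alpha')$.

**Step 1. An approximate version of Lemma 4.1.** Test with $\operatorname{dist}(\cdot,\alpha(\Omega))$ multiplied by a cutoff that equals one on $I$ and is supported in $(0,2a_0)$. This gives

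$$
\int_\Omega\operatorname{dist}(\alpha',\alpha(\Omega))\,d\mu\le C\eta.
$$

Using a countable dense subset of $\alpha(\Omega)$, choose a Borel map $F:\Omega\to\Omega$ with $|\alpha'-\alpha\circ F|\le\operatorname{dist}(\alpha',\alpha(\Omega))+\eta$. By (6.1),

$$
\|\alpha'-\alpha\circ F\|_{L^1(\Omega)}\le C\eta,\qquad\mathsf d(\alpha,\alpha\circ F)\le C\eta.\tag{6.3}
$$

Let $W\in C^\infty(\overline\Omega)$ be real and let $k\in\{1,2\}$. Formula (4.2) defines a function $h$ on $\bigcup_{l\le3}S_l(\Omega^l)$, and $h$ is $\theta$-Hölder by Lemma 5.1. It vanishes outside $[a_0,2a_1]$, and $2a_1<4a_0$. Hence it has a $\theta$-Hölder extension with compact support in $(0,4a_0)$.

Mollification at scale $c\eta$ produces an error $O(\eta^\theta)$ and a Lipschitz constant $O(\eta^{\theta-1})$. So (6.3) gives

$$
|B_k(W\circ F)-B_k(W)|\le C_W\eta^\theta,\qquad k=1,2.\tag{6.4}
$$

**Step 2. The map $F$ almost fixes the eigenfunctions.** By Assumption 2.3, the eigenvalues $\tau_1>\tau_2>\cdots$ of $T$ are simple, and there are real orthonormal eigenfunctions $\psi_n\in C^\infty(\overline\Omega)$. The functions $u\psi_n$ are the Dirichlet eigenfunctions of $\rho^{-1}A$. Green's formula therefore gives

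$$
\langle\psi_n,1\rangle=-\tau_n\int_{\partial\Omega}f\,\nu\cdot\sigma\nabla(u\psi_n)\,dS\ne0.
$$

Put $\zeta_n=\psi_n\circ F$. By (6.4), with constants depending on the indices,

$$
\langle\zeta_n,1\rangle=\langle\psi_n,1\rangle+O(\eta^\theta),\qquad
\langle\zeta_m,\zeta_n\rangle=\delta_{mn}+O(\eta^\theta),\qquad
\langle\zeta_n,T\zeta_n\rangle=\tau_n+O(\eta^\theta).
$$

We claim that

$$
\|\zeta_n-\psi_n\|_{L^2(\mu)}\le C_n\eta^{\theta/2}.\tag{6.5}
$$

Assume this for all indices below $n$, and set $c_m=\langle\zeta_n,\psi_m\rangle$. Then $c_m=O(\eta^{\theta/2})$ for $m<n$. Moreover,

$$
\sum_m(\tau_n-\tau_m)c_m^2=\tau_n\|\zeta_n\|^2-\langle\zeta_n,T\zeta_n\rangle=O(\eta^\theta).
$$

Since $\tau_n>\tau_{n+1}$, it follows that $\sum_{m\ne n}c_m^2=O(\eta^\theta)$. Hence $\zeta_n=\pm\psi_n+O(\eta^{\theta/2})$ in $L^2(\mu)$. For small $\eta$, the minus sign is excluded by $\langle\psi_n,1\rangle\ne0$. For $\eta$ bounded away from zero, (6.5) is trivial. This proves the claim.

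**Step 3. Conclusion.** Choose $\chi\in C_c^\infty(\Omega)$ equal to one on $\Omega_0$, and let $P=(\chi,x_1\chi,\dots,x_d\chi)$. For $x\in\Omega_0$ and $y\in\Omega$,

$$
|x-y|\le|x-\chi(y)y|+|1-\chi(y)|\,|y|\le C|P(x)-P(y)|.
$$

The expansion of $P$ in the functions $\psi_n$ converges in every Sobolev norm, hence in the Lipschitz norm. So a fixed partial sum satisfies the same inequality with the constant $2C$. Together with (6.5), this gives

$$
\int_{\Omega_0}|F(x)-x|^2\,dx\le C\eta^\theta.
$$

Let $r=\eta^{\theta/3}$, and choose $n\ge0$ with $2^{-n}$ comparable to $\eta^{\theta/6}$. We have $Q_n(F(x))=Q_n(x)$ unless $|F(x)-x|\ge r$ or $x$ lies within $r$ of $\partial Q_n(x)$. The exceptional subset of $\Omega_0$ has measure at most

$$
C(\eta^\theta r^{-2}+2^nr)\le C\eta^{\theta/6}.
$$

Outside it, (2.2) gives $|\alpha(F(x))-\alpha(x)|\le C2^{-sn}$. Hence $\|\alpha\circ F-\alpha\|_{L^1(\Omega_0)}\le C\eta^{\theta/6}$, and (6.3) completes the proof. ∎

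**Proof of Theorem 2.4.** By (6.1) and Lemma 6.1,

$$
\mathsf d(\alpha,\alpha^j)\le C\big(\|\alpha^1-\alpha\|_{L^1(\Omega)}+|\log\varepsilon|^{-1/15}\big),\qquad j=1,2.
$$

Lemma 6.2 and the triangle inequality give the estimate with $\kappa=\theta/90$. ∎

## 7. Conclusion

For a generic variable order, one scalar flux determines the order and the weighted Riemannian manifold on which the diffusion takes place, in every dimension and up to a finite covering. The heterogeneity of the order is what makes this possible, since it marks each point of the medium with its own exponent. In a known medium satisfying Assumption 2.3, random multiscale orders are recovered with logarithmic stability.

We have not proved that every measurable order in a known medium is determined by one separable measurement, even for $d=1$. When the sums of values overlap, the terms of the expansion cannot be separated by the present method. Stability for the unknown geometry also remains open.
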